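\documentclass[12pt,prd,a4paper,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mpl}{M_{\rm pl}}
\newcommand{\fnl}{f_{\rm NL}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{{\rm d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Maximal Anisotropic non-Gaussianity from Excited Initial States\\ with an Isotropic Power Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An excited initial state of inflation can single out directions in the sky and still have an exactly isotropic and scale-invariant power spectrum. We determine how large its squeezed bispectrum can then be. For canonical slow-roll inflation at tree level, we maximise an arbitrary smooth average of $\fnl$ over all homogeneous Gaussian states of this kind, pure or mixed, at a given level of backreaction. We obtain the leading term of the maximum, with its coefficient, and the states that attain it. The maximum is linear in the backreacting energy density. On microwave background scales it can be about three orders of magnitude above the limit for scale-independent excitations, on which the existing no-go results rest. Every angular multipole has the same maximum. This includes the odd multipoles in the direction of the long mode, which require a mixed state and give an imaginary bispectrum. An explicit state with $\epsilon=0.01$, carrying a tenth of the kinetic energy of the inflaton, has $\fnl\simeq125$ for short modes along the preferred direction, no enhancement for short modes orthogonal to it, and the Bunch-Davies power spectrum.
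\end{abstract}

\maketitle

\section{Introduction}

The primordial power spectrum is measured to be close to scale invariant and shows no significant preferred direction~\cite{Planck}. If one writes it as~\cite{ACW}
\be
\mathcal P_S(\vec k)=\Delta^2\left[1+g_*\,(\hat k\cdot\hat n)^2+\dots\right],
\qquad \Delta^2\simeq2.1\times10^{-9},
\ee
the cosmic microwave background radiation (CMBR) gives $|g_*|\lesssim0.03$~\cite{KK}. The quantum state in which the perturbations started need not share these symmetries, because the spectrum records only one of its moments. One may therefore ask how much anisotropy can appear in the three-point function when there is none in the two-point function.

Excitations above the Bunch-Davies (BD) vacuum enhance the bispectrum on folded~\cite{CHKS,HT} and squeezed~\cite{AP,Ganc} triangles, and they have been combined with anisotropic backgrounds in Refs.~\cite{DP,EFZ,RR}. Ashoorioon, Casadio and Koivisto~\cite{ACK} kept the background isotropic and let the Bogoliubov coefficients depend on the direction of $\vec k$, but not on its length. For $\epsilon\simeq0.01$ they found an angular variation of $0.27$ in $\fnl$ in one regime, and $\fnl\sim30$ along $\hat n$ in another. As we show in Section~\ref{secII}, the larger value comes with a power spectrum that varies by a factor $3.8$ over the sky, and with more energy than the rolling inflaton has as kinetic energy.

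This difficulty is usually thought to be general. Flauger, Green and Porto~\cite{FGP} and Aravind, Lorshbough and Paban~\cite{ALP} concluded that scale invariance and small backreaction leave a squeezed $\fnl$ at most of order unity (see also~\cite{Kundu}). Both take scale invariance to imply that $|\beta_k|$ is small or nearly constant over the observed range. Bahrami and Flanagan~\cite{BF} computed the bispectrum of arbitrary homogeneous states. For states without an initial three-point function, they estimated that backreaction limits the squeezed enhancement over the BD value to about $200$. On the other hand, Ashoorioon and Shiu~\cite{AS} noted that a suitable phase of $\beta_k$ removes its effect on the spectrum, and called such states calm.

The aim of this work is to replace these estimates by the actual maximum. Let $b$ be the initial energy density of the excitations in units of the kinetic energy density of the inflaton. Let $R=k_S/k_L$ be the ratio of the wavenumbers of the short and long modes, and let $x$ be the initial value of $k_L/aH$. For a weighted average $\hat f$ of $\fnl$ over squeezed triangles we find
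\be
\label{intro}
\sup|\hat f|\simeq\frac56\,\|\cK\|\,\frac{\epsilon\,\cN}{R},
\qquad
\cN\equiv\frac{b}{\Delta^2x^4}\gg1 ,
\ee
where $\|\cK\|$ is the norm of an explicit kernel fixed by the weight. The supremum is over all homogeneous Gaussian states with an isotropic, scale-invariant spectrum. Scale-independent states fall short of it by a factor of order $\min(\sqrt{\cN},R^2)$ or more. The optimal states are calm and divide their energy equally between a weakly occupied band of short modes and a highly occupied band of long modes.

Our starting formula for the bispectrum is a special case of the setting of Ref.~\cite{BF}, and the term that dominates is already present, for scale-independent states, in Ref.~\cite{ACK}. What we add is the sharp bound~\eqref{intro}, the states that attain it, and the fact that parity-odd multipoles attain it too.

The paper is organised as follows. Section~\ref{secII} parameterises the states and finds their minimal energy, and Section~\ref{secIII} relates them to the CMBR. In Section~\ref{secIV} we derive~\eqref{intro} and give examples. The appendices contain the error terms, an independent check and the loop corrections. They also prove, for pure states with a cut-off, the conjecture of Ref.~\cite{ACK} that anisotropy hidden from the spectrum must appear in higher correlations.

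\section{Anisotropic Gaussian Initial States}
\label{secII}

We work at leading order in slow roll, with a canonical inflaton and $a=-1/H\tau$. The state is specified at $\tau_0=-t_0$. The free curvature perturbation is
\be
\label{modes}
\zeta_{\vec k}(\tau)=\sqrt{\frac{A_0}{k^3}}
\left[(\cos k\tau+k\tau\sin k\tau)\,Q_{\vec k}+(\sin k\tau-k\tau\cos k\tau)\,\Pi_{\vec k}\right],
\ee
where $A_0=H^2/4\epsilon\mpl^2$ and, in terms of the BD operators,
\be
Q_{\vec k}=a_{\vec k}+a^\dagger_{-\vec k}\,,\qquad
\Pi_{\vec k}=-i\,(a_{\vec k}-a^\dagger_{-\vec k})\,.
\ee
Thus $Q$ is the amplitude that freezes outside the horizon, and $\Pi$ is the amplitude of the decaying solution.

A homogeneous Gaussian state of zero mean is fixed by $n_{\vec k}=\langle a^\dagger_{\vec k}a_{\vec k}\rangle'$ and $m_{\vec k}=\langle a_{\vec k}a_{-\vec k}\rangle'$, where the prime removes $(2\pi)^3$ times the momentum delta function. We trade these for
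\be
\label{moments}
\langle Q_{\vec k}Q_{-\vec k}\rangle'=\gamma\,,\qquad
\langle Q_{\vec k}\Pi_{-\vec k}\rangle'=\gamma\sigma+i\,,\qquad
\langle \Pi_{\vec k}\Pi_{-\vec k}\rangle'=\varpi\,,
\ee
so that
\be
\label{dictionary}
\gamma+\varpi=2(1+n_{\vec k}+n_{-\vec k})\,,\quad
\gamma-\varpi=4\re m_{\vec k}\,,\quad
\gamma\sigma=2\im m_{\vec k}+i\,(n_{\vec k}-n_{-\vec k})\,.
\ee
The functions $\gamma$ and $\varpi$ are positive and even in $\vec k$, while $\sigma(-\vec k)=\sigma(\vec k)^*$. The late-time spectrum is $\mathcal P_S=\gamma A_0/2\pi^2$ and involves neither $\sigma$ nor $\varpi$.

\subsection{Pure and mixed states}

A Gaussian state with the moments~\eqref{moments} exists if and only if its two-point function is positive, that is,
\be
\begin{pmatrix}\gamma&\gamma\sigma+i\\ \gamma\sigma^*-i&\varpi\end{pmatrix}\ge0
\ee
for every $\vec k$. Taking the determinant at $\vec k$ and at $-\vec k$, this is equivalent to
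\be
\label{positivity}
\varpi\ \ge\ \gamma^{-1}+\gamma|\sigma|^2+2\,|\im\sigma|\,.
\ee
Any $\sigma(\vec k)$ can therefore be combined with any spectrum.

In a pure state the modes $\vec k$ and $-\vec k$ have thermal reduced states of equal entropy. Hence $n_{\vec k}=n_{-\vec k}$ and $\sigma$ is real. These are the Bogoliubov states, and they saturate~\eqref{positivity}. In the convention $\gamma=|\alpha-\beta|^2$, those with $\gamma=1$ are the calm states~\cite{AS},
\be
\alpha_{\vec k}=1+\frac i2\,\sigma(\vec k)\,,\qquad \beta_{\vec k}=\frac i2\,\sigma(\vec k)\,.
\ee
Here $|\beta_{\vec k}|$ may depend on scale in any way, which is the possibility left out in Refs.~\cite{FGP,ALP}. A mixed state can also have more quanta moving along $\vec k$ than against it. By~\eqref{dictionary}, this gives $\sigma$ an imaginary part that is odd in $\vec k$.

\subsection{Backreaction}

As in Refs.~\cite{HT,ACK,FGP}, we measure backreaction by the initial energy density of the quanta,
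\be
\label{bdef}
\rho=\frac1{a^4(\tau_0)}\int\frac{\dd^3k}{(2\pi)^3}\,k\,n_{\vec k}\ \le\ b\,\epsilon\mpl^2H^2 .
\ee
Ref.~\cite{FGP} requires $b\ll1$. Ref.~\cite{ACK} uses the stronger condition $b\ll\eta$, with $\eta$ the second slow-roll parameter. We keep $b$ free.

We call a state \emph{admissible} if it is homogeneous and Gaussian with zero mean, obeys~\eqref{bdef}, and has constant $\gamma$ over the observed range of $\vec k$. The constant is arbitrary, and $H$ is adjusted so that $\gamma A_0=2\pi^2\Delta^2$. With the measure $\dd\nu=\dd\ln k\,\dd\Omega/4\pi$, we then have
\be
\label{rho}
\frac{\rho}{\epsilon\mpl^2H^2}=\frac{4\Delta^2t_0^4}{\gamma}\int\dd\nu\,k^4\,n_{\vec k}\,.
\ee
Only the even part of $n_{\vec k}$, which equals $(\gamma+\varpi-2)/4$, contributes. Dropping the unobserved modes and using~\eqref{positivity} gives
\be
\label{energy}
\Delta^2t_0^4\int_{\rm obs}\dd\nu\,k^4
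\left[(1-\gamma^{-1})^2+|\sigma|^2+2\gamma^{-1}|\im\sigma|\right]\le b\,.
\ee
The left-hand side is the exact energy fraction when~\eqref{positivity} is saturated and the other modes are empty.

For comparison, the state with $\fnl\sim30$ in Ref.~\cite{ACK} has $n_{\vec k}=\sinh^2(c_{\hat k}^2)$ up to $k_S=250\,k_L$, where $c_{\hat k}=\hat k\cdot\hat n$. Its spectrum is proportional to $\gamma=\cosh(2c_{\hat k}^2)$, which ranges from $1$ to $3.8$. The angular mean of $n_{\vec k}$ is $0.24$. Normalising the mean spectrum to $\Delta^2$, one finds an energy fraction $(0.24/1.48)\,\Delta^2(k_St_0)^4\simeq1.3\,(k_Lt_0)^4$. This exceeds unity if the long mode starts inside the horizon.

The quanta also carry a stress $T_{ij}$, which is positive definite with trace $\rho$. The matrix $\rho\,\delta_{ij}-T_{ij}$ is then positive definite too, so it is the stress of some even distribution of quanta. Adding these by raising $\varpi$ leaves $\gamma$ and $\sigma$ unchanged, and we shall see that the bispectrum does not involve $\varpi$. An isotropic stress can thus be imposed, if desired, by at most tripling the energy. A net momentum can be cancelled by quanta outside the observed range.

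\section{Microwave Background}
\label{secIII}

The temperature multipoles are
\be
\label{alm}
a_{lm}=4\pi\,i^l\int\frac{\dd^3k}{(2\pi)^3}\,\Theta_l(k)\,\zeta_{\vec k}\,Y^*_{lm}(\hat k)\,,
\ee
with $\Theta_l$ the transfer function. For an admissible state $\langle a_{lm}a^*_{l'm'}\rangle=C_l\,\delta_{ll'}\delta_{mm'}$, with the standard $C_l$. The quadrupole $g_*$ and all higher multipoles of the spectrum vanish, however large $\sigma$ is.

The bispectrum $\cB=\langle\zeta_{\vec k_1}\zeta_{\vec k_2}\zeta_{\vec k_3}\rangle'$ goes into its complex conjugate when all momenta are reversed. Since $Y_{lm}(-\hat k)=(-1)^lY_{lm}(\hat k)$, its real part contributes to even $l_1+l_2+l_3$ and its imaginary part to odd $l_1+l_2+l_3$~\cite{Shiraishi}. A triangle can also be reversed by a rotation, so an imaginary part requires anisotropy. Such terms are known in models with a background gauge field~\cite{BMPS}. Here they will come from the state of the inflaton alone.

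For numerical values we follow Ref.~\cite{ACK} and associate $k_L$ and $k_S$ with $l=10$ and $l=2500$, so that $R=250$.

\section{Bispectrum}
\label{secIV}

After Maldacena's field redefinition, the leading cubic action is~\cite{Maldacena}
\be
\label{S3}
S_3=4\epsilon^2\mpl^2\int\dd\tau\,\dd^3x\;a^3H\,\zeta'^2\,\partial^{-2}\zeta' .
\ee
We adopt the usual prescription~\cite{HT,ACK}, in which the redefined field is Gaussian at $\tau_0$. Undoing the redefinition at late times adds only products of power spectra, and these are the same as in the BD state.

Set $t=-\tau$. From~\eqref{modes}, $\zeta'_{\vec k}=\sqrt{A_0/k^3}\,k^2\tau X_{\vec k}$ with $X_{\vec k}=Q_{\vec k}\cos kt-\Pi_{\vec k}\sin kt$. The interaction Hamiltonian is therefore
\be
\label{HI}
H_I=-\frac{\epsilon\sqrt{A_0}}{3}\int\prod_{i=1}^3\frac{\dd^3k_i}{(2\pi)^3}\,
(2\pi)^3\delta^3\Big(\sum_i\vec k_i\Big)\,
\frac{\Sigma\;X_{\vec k_1}X_{\vec k_2}X_{\vec k_3}}{(k_1k_2k_3)^{3/2}}\,,
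\qquad \Sigma=\sum_{i<j}k_i^2k_j^2\,.
\ee
The contractions are $\langle X_{-\vec k}Q_{\vec k}\rangle'=F^+$ and $\langle Q_{\vec k}X_{-\vec k}\rangle'=F^-$, where
\be
F^\pm=\gamma\,(\cos kt-\sigma\sin kt)\pm i\sin kt\,.
\ee
The six Wick pairings in $-i\int\dd\tau\,\langle[\zeta^3,H_I]\rangle$ give
\be
\cB_{\rm int}=-2i\epsilon\,\frac{A_0^2\,\Sigma}{(k_1k_2k_3)^3}
\int_0^{t_0}\dd t\,\Big(\prod_iF_i^+-\prod_iF_i^-\Big).
\ee
Let $k_t=k_1+k_2+k_3$, $\tilde k_j=k_t-2k_j$, $\sigma_j=\sigma(\vec k_j)$ and
\be
E=\sigma_1\sigma_2+\sigma_2\sigma_3+\sigma_3\sigma_1\,.
\ee
For constant $\gamma$, expanding the products shows that the integrand is $2i\gamma^2$ times
\be
\sin k_tt+(1-\gamma^{-2}+E)\prod_i\sin k_it-\sum_j\sigma_j\sin k_jt\,\sin(k_t-k_j)t\,.
\ee
The first term is the BD one. We denote the remainder of the bispectrum by $\delta\cB$ and define $\fnl=\frac56\,\delta\cB/\sum_{i<j}P_iP_j$, with $P_i=2\pi^2\Delta^2/k_i^3$. For every triangle,
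\be
\label{exact}
\fnl=\frac{10}{3}\,\epsilon\,\frac{\Sigma}{k_1^3+k_2^3+k_3^3}
\Big[(1-\gamma^{-2}+E)\,T-\sum_j\sigma_jL_j\Big],
\ee
where
\begin{align}
\label{T}
T&=\int_0^{t_0}\dd t\prod_i\sin k_it
=\frac14\Big[\sum_j\frac{1-\cos\tilde k_jt_0}{\tilde k_j}-\frac{1-\cos k_tt_0}{k_t}\Big],\\
\label{L}
L_j&=\int_0^{t_0}\dd t\,\sin k_jt\,\sin(k_t-k_j)t
=\frac12\Big[\frac{\sin\tilde k_jt_0}{\tilde k_j}-\frac{\sin k_tt_0}{k_t}\Big].
\end{align}
No oscillating term has been dropped.

For squeezed triangles write $\vec k_{1,2}=\pm\vec k-\vec q/2$, $\vec k_3=\vec q$ and $\mu=\hat k\cdot\hat q$. Then $T\simeq G(qt_0,\mu)/2q$, with
\be
\label{G}
G(y,\mu)=\int_0^y\dd z\,\sin z\,\cos\mu z
=\frac12\sum_\pm\frac{1-\cos(1\pm\mu)y}{1\pm\mu}\,.
\ee
This function is non-negative, and it can vanish only when $y$ is a multiple of $\pi$. If $\sigma$ varies slowly near $\vec k$, the part of~\eqref{exact} proportional to $T$ becomes
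\be
\label{squeezed}
\fnl\simeq\frac56\,\epsilon\,\frac kq\,G
\left[1-\gamma^{-2}+|\sigma(\vec k)|^2+2\,\sigma(\vec q)\re\sigma(\vec k)\right].
\ee
For $\sigma=0$ and $\mu=0$ this reproduces Eqs.~(3.17) and (3.18) of Ref.~\cite{FGP}. The coefficient quoted in Ref.~\cite{ACK} is twice as large, and Appendix~\ref{AppB} confirms the one given here.

The last term of~\eqref{squeezed} is the important one. By~\eqref{energy}, a given energy buys a value of $\sigma$ that is $R^2$ times larger for long modes than for short ones.

\subsection{Maximal non-Gaussianity}

The value of $\fnl$ on a single triangle has no upper bound, since $\sigma$ can be concentrated on a few wavevectors at little cost. A measurement always involves an average. Write $\vec k=k_S\vec u$, $\vec q=k_L\vec v$ and $x=k_Lt_0$, and define
\be
\label{fhat}
\hat f=\int\dd\nu(\vec u)\,\dd\nu(\vec v)\;W(\vec u,\vec v)\,\fnl\,.
\ee
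The weight $W$ is any Lipschitz function with compact support away from $u=0$ and $v=0$. It is taken to have the symmetries of $\fnl$, namely $W(-\vec u,\vec v)=W(\vec u,\vec v)$ and $W(\vec u,-\vec v)=W(\vec u,\vec v)^*$, so that $\hat f$ is real.

Choose two spherical shells, for $\vec u$ and $\vec v$, that contain the support of $W$ in their interior and correspond to observed modes. On these shells set
\be
\label{psi}
\psi_S(\vec u)=R^2u^2\,\sigma(k_S\vec u)\,,\qquad
\psi_L(\vec v)=v^2\,\sigma(k_L\vec v)\,.
\ee
For large $R$ they describe disjoint sets of modes. With $\cN=b/\Delta^2x^4$ and norms in $L^2(\dd\nu)$, Eq.~\eqref{energy} implies
\be
\label{budget}
\|\psi_S\|^2+\|\psi_L\|^2\le\cN\,,\qquad
|1-\gamma^{-1}|=O(\sqrt{\cN}/R^2)\,.
\ee
Here and below, the constants in $O(\cdot)$ depend only on $W$, the shells and $x$. Appendix~\ref{AppA} inserts~\eqref{exact} in~\eqref{fhat} and bounds each term using~\eqref{budget} alone, with no smoothness assumption on $\sigma$. The result is
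\be
\label{bilinear}
\hat f=\frac{5\epsilon}{3R}\int\dd\nu(\vec u)\,\dd\nu(\vec v)\;\cK(\vec u,\vec v)\,\psi_S(\vec u)\,\psi_L(\vec v)
+O\Big(\frac{\epsilon\,\|\psi_S\|\|\psi_L\|}{R^2}+\frac{\epsilon\sqrt{\cN}}{R}+\frac{\epsilon\,\cN}{R^3}\Big),
\ee
with the kernel
\be
\cK(\vec u,\vec v)=\frac{W(\vec u,\vec v)\,G(xv,\hat u\cdot\hat v)}{u\,v^3}\,.
\ee
Let $\|\cK\|$ be the largest singular value of $\cK$ as an integral operator on $L^2(\dd\nu)$. The integral in~\eqref{bilinear} is at most $\|\cK\|\,\|\psi_S\|\,\|\psi_L\|\le\|\cK\|\,\cN/2$ in modulus. This bounds $\hat f$ from above.

It remains to find a state that attains the bound. The kernel is bounded with compact support, so the operator is compact and its norm is attained on some function $\phi(\vec v)$. Write $\phi=\phi_1+i\phi_2$, where both parts obey $\phi_j(-\vec v)=\phi_j(\vec v)^*$. Their inner product is real. By the symmetries of $W$, the functions $\cK\phi_j$ are real and even. Hence
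\be
\|\phi\|^2=\|\phi_1\|^2+\|\phi_2\|^2,\qquad
\|\cK\phi\|^2=\|\cK\phi_1\|^2+\|\cK\phi_2\|^2 ,
\ee
and the norm is also attained on a non-zero $\phi_j$. Normalise it to unity and take
\be
\label{optimal}
\psi_L=\lambda\,\phi_j\,,\qquad \psi_S=\lambda\,\cK\phi_j/\|\cK\|\,,\qquad\gamma=1\,,
\ee
with $\sigma=0$ outside the shells and equality in~\eqref{positivity}. By Section~\ref{secII} this is a physical state. Its energy fraction is
\be
\Delta^2x^4\Big[2\lambda^2+2\int\dd\nu\,v^2\,|\im\psi_L|\Big]=\Delta^2x^4\left[2\lambda^2+O(\lambda)\right],
\ee
so we may take $\lambda^2=\cN/2-O(\sqrt{\cN})$. The integral in~\eqref{bilinear} equals $\lambda^2\|\cK\|$.

This proves the main result. \emph{At fixed $W$ and $x$, and for large $R$ and $\cN$, the supremum of the tree-level signal over all admissible states is}
\be
\label{main}
\sup|\hat f|=\frac56\,\frac{\epsilon\,b}{\Delta^2x^4R}
\left[\,\|\cK\|+O(R^{-1})+O(\cN^{-1/2})\right].
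\ee
\emph{The leading term is attained by the states~\eqref{optimal}, whose spectrum equals the BD one at every $\vec k$.} Either sign can be obtained, by reversing $\psi_S$.

If instead $\sigma$ depends only on direction, Eq.~\eqref{psi} gives $\|\psi_L\|=O(\|\psi_S\|/R^2)$. Then~\eqref{bilinear} reduces to
\be
\label{old}
\hat f=O\big(\epsilon\sqrt{\cN}/R+\epsilon\,\cN/R^3\big)\,.
\ee
The first term is the familiar limit $\fnl\sim\epsilon|\beta|R$ with $|\beta|\lesssim\sqrt{\cN}/R^2$~\cite{FGP,ALP}. The true maximum~\eqref{main} is larger than~\eqref{old} by a factor of order $\min(\sqrt{\cN},R^2)$. For $b=0.1$, $x=\pi/2$ and $R=250$, this factor is $\sqrt{\cN}\simeq3\times10^3$.

\subsection{Even and odd modulations}

To extract an angular pattern, divide out the known function $G$ and choose
\be
\label{multipole}
W=g(u)\,h(v)\,Y(\hat u)\,Z(\hat v)^*/G\,.
\ee
Here $g$ and $h$ are real band weights, and the support of $h$ avoids the points where $xv$ is a multiple of $\pi$. The function $Y$ is real and even, $Z(-\hat v)=Z(\hat v)^*$, and both have unit mean square on the sphere. For example, one can take $Y\propto P_{2j}(c_{\hat k})$ and $Z\propto i^lP_l(c_{\hat q})$ for any $j$ and $l$. The kernel now has rank one, so that
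\be
\|\cK\|=\|g/u\|\;\|h/v^3\|\,.
\ee
The optimal state has $\sigma\propto gY/u^3$ in the short band and $\sigma\propto hZ/v^5$ in the long band.

The maximum is thus independent of the angular pattern. In particular, the dipole and all other odd multipoles in $\hat q$ can be as large as the monopole. They vanish identically in pure states, for which~\eqref{exact} is real.

For weights approaching $g=h=1/\ln2$ on the octaves $\frac12<u<1$ and $1<v<2$, the norm is $\|\cK\|=\sqrt{63}/(16\ln^22)\simeq1.03$. With $x=\pi/2$ and $R=250$, the leading term of~\eqref{main} is
\be
\label{number}
\sup|\hat f|\simeq2.7\times10^5\,\epsilon\,b\,.
\ee
This falls as $x^{-4}$. A large signal therefore requires long modes that are not far inside the horizon at $\tau_0$, whichever admissible state is chosen.

For large $\epsilon b$, the optimal state has so many long quanta that loop corrections become important. One should then give the long band less than half of the energy. As an example, keep $x=\pi/2$ and $R=250$, set $\gamma=1$, saturate~\eqref{positivity}, and take
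\be
\label{example}
\sigma(\vec k)=
\begin{cases}
\sigma_L\,Z(\hat k)\,,&k_L\le k\le2k_L\,,\\
\sigma_S\,c_{\hat k}^2\,,&k_S/2\le k\le k_S\,,\\
0&\text{otherwise.}
\end{cases}
\ee
The choice $Z=1$ is a pure state. From~\eqref{energy}, its energy fraction is
\be
b=\Delta^2x^4\Big(\frac{3}{64}R^4\sigma_S^2+\frac{15}{4}\sigma_L^2\Big)
\simeq2.34\,\sigma_S^2+4.8\times10^{-8}\,\sigma_L^2\,.
\ee
On isosceles triangles with $k_1=k_2=k_S$, we have $G=1$ at $q=k_L$ and $G=2$ at $q=2k_L$. At both ends of the long band, Eq.~\eqref{squeezed} then gives
\be
\label{peak}
\fnl\simeq\fnl^{\rm peak}\,c_{\hat k}^2\,Z(\hat q)\,,\qquad
\fnl^{\rm peak}=\frac53\,\epsilon R\,\sigma_S\sigma_L\,.
\ee
The other terms of~\eqref{exact} are smaller than $\fnl^{\rm peak}$ by factors of order $1/\sigma_L$ or $1/(R\sigma_S)$.

\begin{table}[h]
\begin{tabular}{cccccc}
\hline\hline
\quad$\epsilon$\quad&\quad$\sigma_S$\quad&\quad$\sigma_L$\quad&\quad$b$\quad&\quad$\fnl^{\rm peak}$\quad&\quad loop bound~\eqref{loopbound}\quad\\
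\hline
0.01&0.2&150&0.095&125&0.015\\
0.01&0.02&150&0.002&12.5&0.015\\
0.002&0.2&350&0.10&58&0.017\\
\hline\hline
\end{tabular}
\caption{The state~\eqref{example} with $Z=1$. The last column bounds the fractional one-loop correction to the spectrum at order $\sigma_L^4$.}
\label{tab}
\end{table}

Table~\ref{tab} lists three cases. The first two use the same $\epsilon$ and $R$ as Ref.~\cite{ACK}. The second also has $b$ well below a typical $\eta\sim0.01$. Its band average, with $Y=\sqrt5\,c_{\hat k}^2$, is $0.23\,\fnl^{\rm peak}$, about half of the maximum~\eqref{number}. The third has $r=16\epsilon=0.032$ with BD tensor modes, within the bound $r<0.036$~\cite{BK}.

The choice $Z=i\,c_{\hat q}$ is a mixed state of lower energy, and~\eqref{peak} is then imaginary. Since $c_{\hat k}^2+c_{\hat q}^2\le1$ for $\mu=0$, its modulus reaches $2\fnl^{\rm peak}/3\sqrt3$, which is $48$ for the first row. In position space, the maxima of the small-scale power are displaced from the crests of the long mode by a quarter of a wavelength.

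\section{Conclusions}

We have found the largest squeezed bispectrum that a homogeneous Gaussian state can produce in slow-roll inflation, at given backreaction and with an isotropic, scale-invariant spectrum. The spectrum fixes the variance of the frozen mode. It leaves free the correlation $\sigma$ of that mode with the decaying one, and a large $\sigma$ costs little energy at long wavelengths. Two cases arise.
\begin{itemize}
\item \emph{Real $\sigma$.} Pure states attain the maximum~\eqref{main} for every even pattern. They allow $\fnl$ of order $10$ to $100$ with small backreaction, so the conclusions of Refs.~\cite{FGP,ALP} do not extend to all Bogoliubov states.
\item \emph{Complex $\sigma$.} Mixed states with a flux of long quanta attain the same maximum for odd patterns. These contribute to the CMBR bispectrum at odd $l_1+l_2+l_3$, which no homogeneous pure Gaussian state does at this order.
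\end{itemize}

Equation~\eqref{main} is a tree-level result for the standard initial condition. It does not cover states with an initial three-point function~\cite{AHTL,BF}. For the examples, we have bounded the loop with the highest power of $\sigma_L$ and only estimated the others. The states are also tuned: the phase of the long modes must be set more accurately than $1/\sigma_L$, and we have not given a mechanism that prepares them. Scale invariance and backreaction do not exclude them, however. A comparison with data would use the template~\eqref{squeezed} and is left for future work.

\appendix

\section{The error terms}
\label{AppA}

Here we derive~\eqref{bilinear}. On the support of $W$, both $u$ and $v$ are bounded above and below, $qt_0=xv$ and $kt_0=xRu$. From $k_{1,2}=k\mp\mu q/2+O(q/R)$ we obtain, with errors $O(q/R)$,
\be
\tilde k_{1,2}\simeq q(1\pm\mu)\,,\qquad \tilde k_3\simeq2k-q\,,\qquad k_t\simeq2k+q\,.
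\ee
The function $(1-\cos z)/z$ is Lipschitz. Equations~\eqref{T} and~\eqref{L} therefore give, uniformly in $\mu$,
\begin{gather}
\frac{\Sigma}{\sum_ik_i^3}=\frac k2\left[1+O(R^{-1})\right],\qquad
T=\frac{G+O(R^{-1})}{2q}\,,\qquad |L_{1,2}|\le t_0\,,\\
\label{L3}
L_3=-\frac{\cos(2xRu)\,\sin(xv)+O(R^{-1})}{2k}\,.
\end{gather}
Moreover, $\sigma_3=\psi_L(\vec v)/v^2$ and $\sigma_{1,2}=\psi_S(\vec u_\pm)/R^2u_\pm^2$, where $\vec u_\pm=\pm\vec u-\vec v/2R$ lie in the short shell for large $R$. The terms of~\eqref{exact} contribute to $\hat f$ as follows.

(i) \emph{The term $\sigma_3(\sigma_1+\sigma_2)T$.} Its two parts are equal, by the symmetry $\vec u\to-\vec u$. In the first, change variables from $\vec u$ to $\vec u_+$ at fixed $\vec v$. Since $W$, $G$ and the density of $\dd\nu$ are Lipschitz on the shells, the total is
\be
\frac{5\epsilon}{3R}\int\dd\nu\,\dd\nu\,\left[\cK+O(R^{-1})\right]\psi_S\,\psi_L\,.
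\ee
The shells have finite measure, so by the Cauchy-Schwarz inequality the error is $O(\epsilon\|\psi_S\|\|\psi_L\|/R^2)$.

(ii) \emph{The term $\sigma_1\sigma_2T$.} Its coefficient is $O(\epsilon R)$. At each $\vec v$, Cauchy-Schwarz gives $\int\dd\nu(\vec u)\,|W\sigma_1\sigma_2|=O(\|\psi_S\|^2/R^4)$. The contribution is $O(\epsilon\cN/R^3)$.

(iii) \emph{The term $(1-\gamma^{-2})T$.} With $\delta=|1-\gamma^{-1}|$ we have $|1-\gamma^{-2}|\le2\delta+\delta^2$. By~\eqref{budget}, the contribution is $O(\epsilon\sqrt{\cN}/R+\epsilon\cN/R^3)$.

(iv) \emph{The terms $\sigma_1L_1$ and $\sigma_2L_2$.} Their coefficients are $O(\epsilon kt_0)=O(\epsilon R)$, and $\int\dd\nu(\vec u)\,|W\sigma_{1,2}|=O(\sqrt{\cN}/R^2)$. The contribution is $O(\epsilon\sqrt{\cN}/R)$.

(v) \emph{The term $\sigma_3L_3$.} Here $\sigma_3$ does not depend on $\vec u$. One integration by parts in $u$ gives $\int\dd\nu(\vec u)\,W\cos(2xRu)=O(R^{-1})$. By~\eqref{L3}, the contribution is $O(\epsilon\|\psi_L\|/R)=O(\epsilon\sqrt{\cN}/R)$.

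The sum of (i) to (v) is~\eqref{bilinear}.

\section{The leading term as a time delay}
\label{AppB}

The dominant term of~\eqref{squeezed} can be checked in geometric optics, without the field redefinition. In the spatially flat gauge a long mode perturbs the lapse by $-\epsilon\zeta$ and produces a conformal shift $\epsilon\,\partial_i\partial^{-2}\zeta'$~\cite{Maldacena}. It changes the frequency of a short quantum by $\epsilon k\,(-\zeta_{\vec q}+i\mu\,\zeta'_{\vec q}/q)$, evaluated along its ray. The mean phase acquired by two quanta $\pm\vec k$ that reach the same point at $\tau=0$ is
\be
\theta=-\epsilon\,\frac kq\int_{-y}^0\dd z\,
\left(\zeta_{\vec q}\cos\mu z+\mu\,\partial_z\zeta_{\vec q}\,\sin\mu z\right),
\qquad z=q\tau\,,\quad y=qt_0\,.
\ee
For the decaying solution $\sin z-z\cos z$, the integrand equals $2\sin z\cos\mu z-\partial_z(z\sin z\cos\mu z)$. Hence
\be
\theta=2\epsilon\,\frac kq\,\sqrt{\frac{A_0}{q^3}}\;\Pi_{\vec q}\;\widetilde G\,,
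\qquad
\widetilde G=G(y,\mu)-\frac y2\,\sin y\,\cos\mu y\,.
\ee
The phase sends $m_{\vec k}$ to $e^{-2i\theta}m_{\vec k}$. By~\eqref{dictionary}, the local short-scale power changes by the fraction $2\theta\re\sigma(\vec k)$. Correlating this with the frozen long mode gives
\be
\fnl=\frac53\,\epsilon\,\frac kq\,\widetilde G\,\sigma(\vec q)\re\sigma(\vec k)\,.
\ee
This agrees with~\eqref{squeezed} in sign and coefficient, up to a boundary term at $\tau_0$. The boundary term reflects the choice of which variable is initially Gaussian. It vanishes at $y=\pi$, so the values in Table~\ref{tab} hold at $q=2k_L$ for either choice.

\section{Loop corrections}
\label{AppC}

In the state~\eqref{example}, the long modes have $\langle QQ\rangle'=1$, $\langle Q\Pi\rangle'=O(\sigma_L)$ and $\varpi\le(1+\sigma_L)^2$. The only one-loop correction to the spectrum of order $\sigma_L^4$ is therefore the variance of the part of the second-order field that is quadratic in $\Pi$. From $Q^{(2)}=i\int\dd\tau\,[H_I,Q]$, this part is
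\be
Q^{(2)}_{\vec k}=2\epsilon\sqrt{A_0}\int\frac{\dd^3p}{(2\pi)^3}\,
\frac{\Sigma\,T}{(kpp')^{3/2}}\;\Pi_{\vec p}\,\Pi_{\vec p\,'}\,,
\qquad \vec p\,'=\vec k-\vec p\,.
\ee
Using $\dd^3p=2\pi\,pp'\,\dd p\,\dd p'/k$, its contribution obeys
\be
\frac{\delta\mathcal P_S}{\mathcal P_S}\le4\epsilon^2\Delta^2(1+\sigma_L)^4
\int_{k_L}^{2k_L}\dd p\int_{k_L}^{2k_L}\dd p'\,
\Big(\frac p{p'}+\frac{p'}p+\frac{pp'}{k^2}\Big)^2T^2 .
\ee
For $k\ge k_L$ the bracket is at most $6$. By Cauchy-Schwarz, $|T|\le\max_p\int_0^{t_0}\sin^2pt\,\dd t<0.61\,t_0$. With $k_Lt_0=\pi/2$ we obtain
\be
\label{loopbound}
\delta\mathcal P_S/\mathcal P_S\le133\,\epsilon^2\Delta^2(1+\sigma_L)^4\,,\qquad k\ge k_L\,,
\ee
which is below $2\%$ in Table~\ref{tab}.

For the remaining corrections we give only power-counting estimates. The random phase $\theta$ affects the short modes at order $\epsilon^2\Delta^2R^2\sigma_L^2$. Fluctuations in the number of short quanta feed the long modes at order $\epsilon^2bR$. Quartic vertices and graviton exchange among long modes enter at order $\epsilon\Delta^2\sigma_L^3$. All three parameters are below $3\times10^{-3}$ in Table~\ref{tab}. Finally, the mean stress of the quanta changes the linear mode functions at order $\epsilon b$. The condition $\gamma=1$ should be imposed on the frozen amplitude of these corrected modes.

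\section{Anisotropy cannot be hidden from the bispectrum}
\label{AppD}

Ref.~\cite{ACK} found anisotropic states that leave the spectrum unchanged, and conjectured that they cannot be hidden from all higher correlations. Suppose that $\gamma=1$ and that $\sigma$ is continuous, not identically zero and of bounded support. Let $\Lambda$ be the supremum of $|\vec k|$ over that support. We show that a rotation-invariant bispectrum forces $\sigma$ to be isotropic.

For the full expression~\eqref{exact}, take $k_1,k_2>\Lambda$. Then $\fnl\propto\sigma_3L_3$, and $L_3\ne0$ for generic $k_1+k_2$, so the claim follows.

The same holds if only the non-oscillating part of~\eqref{exact} is assumed invariant. On non-degenerate triangles the $L_j$ have no such part, while that of $T$ is $2k_1k_2k_3/(k_t\tilde k_1\tilde k_2\tilde k_3)>0$. Thus $E$ is rotation invariant. Fix $q>0$, and choose $\vec p$ with $\sigma(\vec p)\ne0$ and $p^2+q^2>\Lambda^2$. Whenever $|\vec q\,|=q$ and $\vec p\cdot\vec q\ge0$, the third side of the triangle is longer than $\Lambda$, so that
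\be
E=\sigma(\vec p)\,\sigma(\vec q)\,.
\ee
Hence $\sigma(\vec q)$ is invariant under rotations about $\vec p$ on one hemisphere. The relation $\sigma(-\vec q)=\sigma(\vec q)^*$ extends this to the other. The allowed $\vec p$ form a non-empty open set, and rotations about two different axes generate all rotations. Therefore $\sigma(\vec q)$ depends only on $q$.

A pure state is determined by $\gamma$ and $\sigma$. For pure states of this class the conjecture therefore holds, and the anisotropy appears already in the three-point function.

\end{document}
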